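\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Gcut}{GCut}

\title{Higher-Order Marginal Polytopes Are Asymptotically Round}
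\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The marginal polytope of a binary hierarchical model governs the feasibility of marginals, the existence of the maximum likelihood estimate, and the degree of the model. We locate the boundary of this polytope in almost every direction for all dense simplicial complexes of fixed dimension at least two. We find its volume, up to a factor $(1+o(1))^D$, for all complexes of bounded dimension with $n$ vertices, $D\geq n^{2+c}$ faces and vertex degrees $O(D/n)$. The exponent $2$ is best possible. For the model with all interactions of order at most $k$, where $k\geq3$, both answers are those of a Euclidean ball of radius $E_k\sqrt n$. Here $E_k$ is the ground state energy of the $k$-spin glass. We also show that $(1+\varepsilon)D/(E_k^2n)$ uniform observations suffice for the maximum likelihood estimate to exist, and that this is the sharp sample size at which the observed marginals can be reproduced far away from the data.
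\end{abstract}

\maketitle

\section{Introduction}

A hierarchical model for $n$ binary random variables is specified by a simplicial complex $\Delta$ on $[n]$, whose $D$ nonempty faces list the interactions that are allowed. Three basic questions about the model are questions about its \emph{marginal polytope}. A vector of marginals comes from a probability distribution when it lies in the polytope. The maximum likelihood estimate (MLE) exists when the observed marginals lie in the relative interior \cite{BN,EFRS}. The degree of the model is the normalized volume of the polytope.

Coons, Cummings, Hollering and Maraj \cite{CCHM} approached these questions through a full-dimensional copy of the marginal polytope, the \emph{generalized cut polytope}. They used its switching symmetry to find $\cH$-representations for several families of complexes, and they computed some degrees. A usable list of facets cannot be expected in general, since membership is NP-complete already for graphs \cite{DL}. Large models have therefore been studied through approximations of their faces \cite{WRM} and through asymptotics. Exact volumes are known for some sparse graphs \cite{LS}, and Avis, Devroye and Deza \cite{ADD} estimate the volume for the complete graph up to a factor $e^{O(D)}$. Bogdan, Bosy and Skalski \cite{BBS} study how many uniform observations are needed for the MLE to exist, and obtain the sharp threshold $\log_2n$ for the independence model. We know of no sharp asymptotic answer to any of the three questions for the model with all $k$-way interactions when $k\geq3$ is fixed.

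In this paper we show that models with many higher-order interactions have a simple geometry, which is governed by one norm. In $\pm1$ coordinates the generalized cut polytope is
\[
P=\conv\Big\{\Big(\prod_{i\in F}x_i\Big)_{F}\ \Big|\ x\in\{\pm1\}^n\Big\}\subset\R^D .
\]
For weights $\sigma\in\R^D$ and independent standard Gaussians $g_F$, let
\[
w(\sigma)=\E\max_x\sum_F\sigma_Fg_F\prod_{i\in F}x_i .
\]
Each $\sigma$ gives a valid inequality that may cut off a random point $(t_Fg_F)_F$, and each $\sigma$ gives an upper bound on the volume. We prove that these evident obstructions are asymptotically the only ones. For dense complexes of dimension at least two, the smallest dilate of $P$ that contains the random point is given by the dual norm of $t$ (Theorem~\ref{thm:gauge}). For a wider class of complexes,
\[
\vol(P)^{1/D}=(1+o(1))\frac{\sqrt{2\pi e}}{D}\,\min\Big\{w(\sigma)\ \Big|\ \sigma>0,\ \prod_F\sigma_F=1\Big\}
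\]
(Theorem~\ref{thm:volume}). This formula is false for the complete graph.

For the model with all interactions of order at most $k$, where $k\geq3$, the results are explicit. Let $E_k$ be the ground state energy of the pure $k$-spin Ising spin glass, which is given by the Parisi formula. In all but a vanishing fraction of directions, the boundary of $P$ is at distance $(E_k+o(1))\sqrt n$ from the origin. The degree of the model is
\[
\Big((1+o(1))\,2^{-k}E_k\sqrt{2\pi nD/e}\Big)^D .
\]
The MLE exists with high probability for $(1+\varepsilon)D/(E_k^2n)$ uniform observations, which is about $0.126\,n^2$ when $k=3$. This sample size is the sharp threshold for matching the observed marginals by a distribution that stays away from every observation (Theorem~\ref{thm:mle}). For the existence of the MLE itself we prove only that it is sufficient.

The main idea is to smooth the mean of a low-temperature Gibbs measure with a little noise. The switching symmetry then forces this mean to be almost a linear function of the disorder, however complicated the Gibbs measure is. The combination of Hermite expansions with switching was used to prove disorder chaos by Chatterjee \cite{ChEA} and by Chen, Kim and Sen \cite{CKS}, and cumulant bounds on low-degree terms appear in work of Schramm and Wein \cite{SW}.

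Section~2 contains definitions and background. In Section~3 we use Gibbs measures to show that Gaussian points lie close to $P$. In Section~4 we study nonnegative polynomials on the cube in order to turn closeness into membership. Section~5 passes from Gaussian points to samples. Section~6 treats volume and degree, and derives the lower tail large deviations of the ground state energy.

\section{Preliminaries}

In this section we fix notation and collect the standard tools that we use. We refer to \cite{AGM} for convex geometry and to \cite{OD} for polynomials in random signs and Gaussians.

Let $\Delta$ be a simplicial complex on $[n]$. Coordinates in $\R^D$ are indexed by its nonempty faces. We write $|y|$ for the Euclidean norm of a vector or tensor, $y\circ y'$ for the coordinatewise product, and $\one$ for the vector of ones. Inequalities between vectors are coordinatewise. The letter $g$ denotes a standard Gaussian vector in $\R^D$, and
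\[
\tau=\sqrt{n/D}.
\]

\begin{defn}
Fix an integer $k$ and a number $0<c\leq 1/2$, and suppose that every face of $\Delta$ has at most $k$ elements. We call $\Delta$ \emph{balanced} if $D\geq n^{2+c}$ and every vertex lies in at most $D/(cn)$ faces. We call $\Delta$ \emph{dense} if $k\geq3$ and $D\geq cn^k$.
\end{defn}

Dense complexes are balanced when $n$ is large. All asymptotic statements are for $n\to\infty$ and are uniform over complexes with the given $k$ and $c$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, and $\tO$ hides powers of $\log n$. An event holds \emph{with high probability} if its probability tends to one.

We use hypercontractivity in the following form \cite[Chapters 9 and 11]{OD}. If $f$ is a polynomial of degree at most $k$ in independent uniform signs or standard Gaussians, then for $q\geq2$ and $u>0$,
\begin{equation}\label{eq:hyper}
\|f\|_q\leq(q-1)^{k/2}\|f\|_2,\qquad \|f\|_2\leq e^k\|f\|_1,\qquad
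\Prob(|f|>u\|f\|_2)\leq C_ke^{-c_ku^{2/k}}.
\end{equation}

\begin{defn}
For $x\in\{\pm1\}^n$ let $x_F=\prod_{i\in F}x_i$ and $\chi(x)=(x_F)_F$. Let $P$ be the convex hull of the points $\chi(x)$. For $a\in\R^D$ let $f_a(x)=\ip a{\chi(x)}$. The \emph{polar} and the \emph{gauge} of $P$ are
\[
P^\circ=\{a\mid f_a\leq1\text{ on }\{\pm1\}^n\},\qquad
\|y\|_P=\min\{\lambda\geq0\mid y\in\lambda P\}=\max_{a\in P^\circ}\ip ay .
\]
\end{defn}

The generalized cut polytope of \cite{CCHM} is $\Gcut(\Delta)=(\one-P)/2$. In our coordinates a \emph{switching} is a map $y\mapsto\chi(z)\circ y$ with $z\in\{\pm1\}^n$. Switchings are isometries that preserve $P$, and their only common fixed point is the origin. If $a\in P^\circ$, then $1-f_a$ is nonnegative with mean one, so \eqref{eq:hyper} gives
\begin{equation}\label{eq:polar}
|a|\leq e^k\qquad\text{for all }a\in P^\circ .
\end{equation}
The marginals of a sample $X_1,\dots,X_N\in\{\pm1\}^n$ are recorded by $\bar y=\frac1N\sum_j\chi(X_j)$. The MLE exists if and only if $\|\bar y\|_P<1$ \cite[Theorem 9.13]{BN}.

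\begin{defn}
For $\sigma,t\in\R^D$ let
\[
w(\sigma)=\E\max_x\ip{\sigma\circ g}{\chi(x)},\qquad w^\circ(t)=\max_{\sigma\neq0}\frac{\ip\sigma t}{w(\sigma)} .
\]
Let $w_*$ be the minimum of $w(\sigma)$ over all $\sigma>0$ with $\prod_F\sigma_F=1$.
\end{defn}

The dual norms $w$ and $w^\circ$ are invariant under sign changes of the coordinates. They are therefore monotone on the nonnegative orthant. The usual bound for the maximum of $2^n$ Gaussians gives
\begin{equation}\label{eq:wupper}
w(\sigma)\leq2\sqrt n\,|\sigma|,\qquad\text{and in particular}\qquad w(\one)\leq2\tau D .
\end{equation}

\begin{ex}\label{ex:skeleton}
Let $\Delta_{n,k}$ consist of all subsets of $[n]$ with at most $k$ elements. Let $w_j$ be the value of $w$ at the indicator vector of the $j$-element faces. The limit
\[
E_j=\lim_{n\to\infty}w_j\Big/\sqrt{n\tbinom nj}
\]
exists and is positive. For $j\geq2$ it is the ground state energy of the pure $j$-spin model, and it is given by the zero temperature Parisi formula of Auffinger and Chen \cite{AC}. Numerically $E_2\approx1.08$, $E_3\approx1.15$ and $E_4\approx1.17$ \cite{MH}.

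To compute $w^\circ(\one)$ we may average $\sigma\geq 0$ over permutations of $[n]$, so that it has a constant value $\sigma_j$ on the $j$-element faces. Then $w(\sigma)\geq\sigma_jw_j$ for each $j$. Together with the inequality of arithmetic and geometric means, this gives
\[
\frac D{\sum_jw_j}\leq\frac D{w(\one)}\leq\frac D{w_*}\leq w^\circ(\one)\leq\sum_{j=1}^k\frac{\binom nj}{w_j}.
\]
The term $j=k$ dominates both sums. Hence each of $w(\one)$, $w_*$ and $D/w^\circ(\one)$ equals $(E_k+o(1))\sqrt{nD}$.
\end{ex}

\section{Switching and Gibbs Measures}

In this section we show that $t\circ g$ is close to $P$ whenever $w^\circ(t)\leq1$.

\begin{defn}
Let $\cA$ be the set of all $t\in\R^D$ such that
\[
w^\circ(t)\leq1\qquad\text{and}\qquad\E\dist(t\circ g,P)^2\leq\frac{n^2\log n}{\sqrt D}.
\]
\end{defn}

The set $\cA$ is compact, convex and invariant under sign changes of the coordinates. So $0\leq t'\leq t$ and $t\in\cA$ imply $t'\in\cA$. We will prove the following theorem.

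\begin{thm}\label{thm:approx}
Fix $L,\eta>0$ and let $0\leq t\leq L\tau\one$.
\begin{enumerate}
\item[(a)] If $\Delta$ is balanced and $w^\circ(t)\leq1$, then $\E\dist(t\circ g,P)^2=o(n)$.
\item[(b)] There is $\delta=\delta(k,c,L,\eta)>0$ with the following property. If $\Delta$ is dense, $n$ is large, and
\begin{equation}\label{eq:test}
\ip\sigma t\leq w(\sigma)+\delta\tau D\qquad\text{for all }\sigma\in[0,1]^D,
\end{equation}
then $t\in(1+\eta)\cA$.
\end{enumerate}
\end{thm}

We obtain points of $\cA$ from Gibbs measures. Given $J\in\R^D$ with $J\geq 0$, let $H(x)=\ip{J\circ g}{\chi(x)}$. Let $\mu_g$ be the probability measure on $\{\pm1\}^n$ proportional to $e^{H}$, and let $m(g)=\E_{\mu_g}\chi\in P$. Define
\[
t^J_F=\E[g_Fm_F(g)]=J_F\big(1-\E\,m_F(g)^2\big),
\]
where the second equality is Gaussian integration by parts.

\begin{lemma}\label{lem:linear}
Let $\Delta$ be balanced, and fix $\beta>0$ and $0<\rho<1$. If $n$ is large and $0\leq J\leq\beta\tau\one$, then $\rho t^J\in\cA$.
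\end{lemma}

\begin{proof}
For every $\sigma$ we have $\ip\sigma{t^J}=\E\ip{\sigma\circ g}{m(g)}\leq w(\sigma)$. Thus $w^\circ(t^J)\leq1$.

Let $m=\sum_{d\geq0}m^{(d)}$ be the Hermite expansion of $m$, grouped by degree. Integration by parts gives
\[
\E|m^{(d)}|^2=\frac1{d!}\sum_{F_0,\dots,F_d}\big(\E\,\partial_{F_1}\cdots\partial_{F_d}m_{F_0}\big)^2 .
\]
The derivative equals $J_{F_1}\cdots J_{F_d}$ times the joint cumulant of $x_{F_0},\dots,x_{F_d}$ under $\mu_g$. All moments of these variables are at most one in absolute value. The moment-cumulant formula therefore bounds the cumulant by the number of ordered partitions of a set of size $d+1$, which is at most $(d+1)^{d+1}$.

The switching $g\mapsto\chi(z)\circ g$ preserves the law of $g$, and it transports $\mu_g$ by $x\mapsto z\circ x$. It multiplies the cumulant by $z_{F_0}\cdots z_{F_d}$. So the expected cumulant vanishes unless $F_0\triangle\cdots\triangle F_d=\emptyset$. For $d\leq1$ this shows that
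\[
m^{(0)}=0\qquad\text{and}\qquad m^{(1)}=t^J\circ g .
\]
For general $d$, the number of tuples with empty symmetric difference is $\E_z(\sum_Fz_F)^{d+1}$ with $z$ uniform. By \eqref{eq:hyper} this is at most $(d^{k/2}\sqrt D)^{d+1}$. Since $J_F^2\leq\beta^2n/D$, there is $C=C(k)$ such that
\begin{equation}\label{eq:chaos}
\E|m^{(d)}|^2\leq\sqrt D\,\Big(\frac{d^{C}\beta^2n}{\sqrt D}\Big)^d\qquad\text{for all }d\geq2 .
\end{equation}

Now let $g'$ be an independent copy of $g$, and put
\[
p(g)=\E_{g'}\,m\big(\rho g+\sqrt{1-\rho^2}\,g'\big)=\sum_d\rho^dm^{(d)}(g).
\]
This point lies in $P$ by convexity, and
\[
\E|p(g)-\rho t^J\circ g|^2=\sum_{d\geq2}\rho^{2d}\,\E|m^{(d)}|^2 .
\]
Since $n/\sqrt D\leq n^{-c/2}$, inequality \eqref{eq:chaos} shows that the terms with $d\leq\log^2n$ sum to $O(n^2/\sqrt D)$. The other terms sum to at most $\rho^{2\log^2n}\E|m|^2\leq\rho^{2\log^2n}D$, which is negligible.
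\end{proof}

The next lemma bounds $t^J$ from below. We use its first part at low temperature and its second part at high temperature.

\begin{lemma}\label{lem:energy}
We have $\ip J{t^J}\geq w(J)-n\log2$. Moreover, if $F$ contains a vertex $i$ with $\sum_{F'\ni i}J_{F'}^2\leq1/10$, then $t^J_F\geq J_F/2$.
\end{lemma}

\begin{proof}
The sum of $\E_{\mu_g}H$ and the entropy of $\mu_g$ is $\log\sum_xe^{H(x)}\geq\max H$. The entropy is at most $n\log2$, and $\E\,\E_{\mu_g}H=\ip J{t^J}$. This proves the first claim.

For the second, write $H=H_0+x_ih$, where $H_0$ and $h$ do not involve $x_i$. Let $\nu$ be the Gibbs measure of $H_0$ on the other $n-1$ variables. The marginal of $\mu_g$ on those variables has density $\cosh h/\E_\nu\cosh h\leq\cosh h$ with respect to $\nu$. Since $m_F=\E_{\mu_g}[x_{F\setminus i}\tanh h]$, we get $m_F^2\leq\E_\nu[h^2\cosh h]$. Each $h(x)$ is a centered Gaussian of variance $v\leq1/10$ that is independent of $\nu$. Hence $\E\,m_F^2\leq(v+v^2)e^{v/2}\leq1/2$.
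\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Fix $\delta>0$ and suppose that \eqref{eq:test} holds. For $\sigma\in[0,1]^D$ take $J=\beta\tau\sigma$. Lemma~\ref{lem:energy} and the identity $n/\tau=\tau D$ give $\ip\sigma{t^J}\geq w(\sigma)-\tau D/\beta$. Choose $\beta$ large and $\rho$ close to one, depending only on $\delta$. By Lemma~\ref{lem:linear} and \eqref{eq:wupper},
\[
\max_{a\in\cA}\ip\sigma a\geq w(\sigma)-\delta\tau D\geq\ip\sigma t-2\delta\tau D .
\]
Since $t\geq0$ and $\cA$ is invariant under sign changes, the outer inequality extends to all $\sigma\in[-1,1]^D$. By duality, $t$ is within $\ell_1$-distance $2\delta\tau D$ of some $a\in\cA$. After replacing each $a_F$ by $\min(|a_F|,t_F)$, we have
\[
t=a+r,\qquad a\in\cA,\qquad0\leq r\leq L\tau\one,\qquad|r|^2\leq L\tau\cdot2\delta\tau D=2L\delta n .
\]
In part (a), condition \eqref{eq:test} holds for every $\delta$. We get $\E\dist(t\circ g,P)^2\leq o(n)+4L\delta n$ for every $\delta$, as required.

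For part (b) put $u=\sqrt{2L\delta}$, and let $U$ be the set of vertices $i$ with $\sum_{F\ni i}r_F^2>u$. Then $\#U\leq kun$. Write $r=r'+r''$, where $r''$ is the restriction of $r$ to the faces contained in $U$. Each face in the support of $r'$ has a vertex $i$ with $\sum_{F\ni i}(r'_F)^2\leq u$. Every vertex $i$ satisfies
\[
\sum_{F\ni i}(r''_F)^2\leq L^2\tau^2(\#U)^{k-1}\leq L^2(ku)^{k-1}/c .
\]
So if $\delta$ is small, Lemma~\ref{lem:energy} gives $t^J\geq J/2$ both for $J=8r'/\eta$ and for $J=8r''/\eta$. Lemma~\ref{lem:linear} with $\rho=1/2$ then gives $J/4\in\cA$ in both cases. Hence $r\in\eta\cA$ and $t\in(1+\eta)\cA$.
\end{proof}

The vector $t=\delta\tau\one$ always satisfies \eqref{eq:test}. Together with \eqref{eq:wupper}, this shows that $w^\circ(\one)=\Theta(1/\tau)$ for dense complexes.

\section{The Boundary in a Typical Direction}

In this section we determine the gauge of $P$ at Gaussian points.

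\begin{thm}\label{thm:gauge}
Let $\Delta$ be dense, fix $L>0$, and let $0\leq t\leq L\tau\one$. Then
\[
\|t\circ g\|_P-w^\circ(t)\longrightarrow0\qquad\text{in probability.}
\]
In particular, for $\Delta=\Delta_{n,k}$ with $k\geq3$, a uniformly random ray from the origin leaves $P$ at distance $(E_k+o(1))\sqrt n$ with high probability.
\end{thm}

Some facets of $P$ are at bounded distance from the origin, so for $k=3,4$ the error in Theorem~\ref{thm:approx} is too large to ignore. The plan is to show that $P^\circ$ is covered by few small balls, and then to treat each ball by concentration of measure.

\begin{lemma}\label{lem:cover}
If $\Delta$ is dense, then $P^\circ$ can be covered by $\exp(o(n^{k-1}))$ balls of radius $n^{k/4-1-1/25}$.
\end{lemma}

\begin{proof}
For $k\geq5$ one ball suffices by \eqref{eq:polar}. Let $k\in\{3,4\}$ and $a\in P^\circ$. Write $f_a(x)=\sum_{j=1}^k\ip{A_j}{x^{\otimes j}}$, where $A_j$ is a symmetric tensor that vanishes whenever two indices agree. Then $|A_j|\leq e^k$. We approximate each $A_j$ by a tensor that is given by a bounded-degree polynomial formula in $M$ parameters of polynomial size. Rounding the parameters produces a $(1/n)$-net for such tensors with $\exp(O(M\log n))$ points.

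Since $f_a$ is multilinear, $f_a\leq1$ on the solid cube $[-1,1]^n$. Let $y\in\R^n$ be a random vector whose entries are polynomials of degree at most three in Gaussians, with $\E y_i^2\leq4$. Put $\theta=\log^{-3}n$. By \eqref{eq:hyper} the probability that $\theta y$ leaves the solid cube is negligible, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:plug}
\sum_{j=1}^k\theta^j\ip{A_j}{\E\,y^{\otimes j}}=\E f_a(\theta y)\leq2 .
\end{equation}
For quadratic forms this truncation argument appears in \cite{CW}.

For a tensor $B$, let $B_{(I)}$ be the matrix whose rows are indexed by the modes in $I$ and whose columns are indexed by the other modes. We call it a \emph{flattening}, and write $\|\cdot\|_{S_q}$ for Schatten norms. Given $B$ of order $j\in\{3,4\}$, take independent standard Gaussian vectors $\xi^2,\dots,\xi^j\in\R^n$ and set
\begin{equation}\label{eq:y}
z_i=\sum_{i_2,\dots,i_j}B_{i\,i_2\cdots i_j}\xi^2_{i_2}\cdots\xi^j_{i_j},\qquad y=z+\xi^2+\dots+\xi^j .
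\end{equation}
Let $\Gamma=\E zz^T=B_{(1)}B_{(1)}^T$. If $B_{(1)}$ has operator norm at most one, then $\E y_i^2\leq4$. Changing the sign of $\xi^l$ also changes the sign of $z$. So a product of copies of $z,\xi^2,\dots,\xi^j$ has mean zero unless all the multiplicities have the same parity. Products without $z$ do not contribute to \eqref{eq:plug}, because their means are supported on repeated indices.

\emph{Case 1: $k=3$.} First let $y$ be Gaussian with covariance $I+\operatorname{sign}(A_2)$, where the sign is applied to the eigenvalues. Since $\tr A_2=0$, inequality \eqref{eq:plug} gives $\|A_2\|_{S_1}=\tO(1)$. Next use \eqref{eq:y} with $j=3$, where $B_{(1)}$ is any matrix of operator norm at most one. We get
\[
\theta^2\ip{A_2}\Gamma+6\theta^3\ip{A_3}B\leq2,
\]
and hence $\|(A_3)_{(1)}\|_{S_1}=\tO(1)$.

Let $s=\lceil n^{0.6}\rceil$. Keeping the top $s$ singular values of $A_2$ or of $(A_3)_{(1)}$ causes an error $\tO(s^{-1/2})$. Let $\Pi$ be the projection onto the top $s$ left singular vectors of $(A_3)_{(1)}$. As $A_3$ is symmetric, $|A_3-\Pi^{\otimes3}A_3|=\tO(s^{-1/2})$. Thus $M=O(ns+s^3)=O(n^{1.8})$ parameters describe $a$ up to an error $\tO(n^{-0.3})$. The required radius is $n^{-0.29}$.

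\emph{Case 2: $k=4$.} The tensors $A_1$ and $A_2$ have $O(n^2)$ entries. Let $j\in\{3,4\}$, and suppose that $\|B_{(I)}\|_{S_4}\leq1$ for each $I$ in the list $\{1\},\{1,2\},\dots,\{1,j\}$. With $y$ as in \eqref{eq:y}, inequality \eqref{eq:plug} reads
\[
j!\,\theta^j\ip{A_j}B+\theta^2\ip{A_2}\Gamma+6\theta^4\sum_{l=2}^j\ip{A_4}{\E\,z\otimes z\otimes\xi^l\otimes\xi^l}+\theta^4\ip{A_4}{\E\,z^{\otimes4}}\leq2 .
\]
All terms after the first are $O(1)$. Indeed, $|\Gamma|\leq1$. Away from repeated indices, $\E\,z\otimes z\otimes\xi^l\otimes\xi^l$ is a sum of two rearrangements of $B_{(1,l)}B_{(1,l)}^T$, each of norm at most one. Finally, if $z'$ is an independent copy of $z$, then \eqref{eq:hyper} gives
\[
|\E\,z^{\otimes4}|^2=\E\ip z{z'}^4=O\big((\E\ip z{z'}^2)^2\big)=O(|\Gamma|^4).
\]
So $\ip{A_j}B=\tO(1)$ for all such $B$. By duality, $A_j=\sum_IT_I$ with $\|(T_I)_{(I)}\|_{S_{4/3}}=\tO(1)$. Let $s=\lceil n^{0.4}\rceil$. Keeping the top $s$ singular values of each $(T_I)_{(I)}$ causes an error $\tO(s^{-1/4})$. For $j=3$ this describes $A_3$ by $O(sn^2)$ parameters.

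For $j=4$ we must remove the term $T_{\{1\}}$. Let $\Pi$ be the projection onto the top $s$ left singular vectors of its flattening, and let $\Pi_l$ denote $\Pi$ acting on mode $l$. Up to an error $\tO(s^{-1/4})$, the tensor $(1-\Pi_1)A_4$ is a sum of three tensors that each have an $n^2\times n^2$ flattening of rank at most $s$. By symmetry the same holds for each $(1-\Pi_l)A_4$. Now write
\[
A_4=\Pi_1\Pi_2\Pi_3\Pi_4A_4+\sum_{l=1}^4\Pi_1\cdots\Pi_{l-1}(1-\Pi_l)A_4 .
\]
The maps $\Pi_l$ do not increase norms or ranks of flattenings, and the first term has an $n^2\times n^2$ flattening of rank at most $s^2$. Thus $M=O(s^2n^2)=O(n^{2.8})$ parameters describe $a$ up to an error $\tO(n^{-0.1})$. The required radius is $n^{-0.04}$.
\end{proof}

We state the next proposition so that it also applies to samples.

\begin{prop}\label{prop:round}
Let $\Delta$ be dense. Let $y$ be either $t\circ g$ with $0\leq t\leq O(\tau)\one$, or $\kappa\bar y$, where $1\leq\kappa\leq2$ and $\bar y$ comes from $N=\Theta(D/n)$ independent uniform observations. If
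\[
\E\dist(y,P)^2=O(n^{2-k/2+1/50}),
\]
then for every fixed $\eta>0$ we have $\|y\|_P\leq1+\eta$ with high probability.
\end{prop}

\begin{proof}
Let $p$ be the point of $P$ nearest to $y$. The law of $y-p$ is invariant under switching, so $\E(y-p)=0$. Consider one ball from Lemma~\ref{lem:cover}, with center $a_0$ and radius $r$. Let $Z$ be the maximum of $\ip ay$ over the points $a\in P^\circ$ in this ball. Since $\ip ap\leq1$, we have $Z\leq1+\ip{a_0}{y-p}+r|y-p|$. Therefore
\[
\E Z\leq1+r\,\E|y-p|=1+O(n^{-3/100}).
\]
We claim that $\Prob(Z>\E Z+\eta/2)\leq\exp(-\Omega(n^{k-1}))$. A union bound over the balls then finishes the proof.

In the Gaussian case $Z$ is an $O(\tau)$-Lipschitz function of $g$ by \eqref{eq:polar}, and the claim is Gaussian concentration. For samples we use Bousquet's inequality \cite[Theorem 2.3]{Bou}. It applies to $Z'=\sup_f\sum_{j=1}^Nf(X_j)$ when the $X_j$ are independent and identically distributed and every $f$ in the class satisfies $\E f=0$, $f\leq1$ and $\E f^2\leq v$. It states that
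\[
\Prob\Big(Z'\geq\E Z'+\sqrt{2u(Nv+2\E Z')}+u/3\Big)\leq e^{-u}\qquad\text{for }u>0 .
\]
Take $Z'=NZ/\kappa$ and $v=e^{2k}$, and let $u$ be a small multiple of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Fix $\eta>0$, and note that $w^\circ(t)=O(1)$. Let $\lambda=\max(w^\circ(t),\eta)$. By Theorem~\ref{thm:approx}(b), the vector $t/((1+\eta)\lambda)$ lies in $\cA$. Proposition~\ref{prop:round} gives $\|t\circ g\|_P\leq(1+\eta)^2\lambda$ with high probability.

For the lower bound we may assume that $w^\circ(t)\geq\eta$. Let $t'=(1+2\eta)t/w^\circ(t)$. Then $w^\circ(t')>1+\eta$, so $t'\notin(1+\eta)\cA$. By Theorem~\ref{thm:approx}(b) there are a constant $\delta>0$ and a vector $\sigma\in[0,1]^D$ with $\ip\sigma{t'}>w(\sigma)+\delta\tau D$. The random variables $\ip{\sigma\circ g}{t'\circ g}$ and $\max_x\ip{\sigma\circ g}{\chi(x)}$ have means $\ip\sigma{t'}$ and $w(\sigma)$. Their standard deviations are $O(\sqrt D)=o(\tau D)$. So with high probability $\sigma\circ g$ separates $t'\circ g$ from $P$, and $\|t\circ g\|_P>w^\circ(t)/(1+2\eta)$.

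The last statement follows from Example~\ref{ex:skeleton} with $t=\tau\one$, since $|\tau g|=(1+o(1))\sqrt n$ with high probability.
\end{proof}

\section{Existence of the Maximum Likelihood Estimate}

This section transfers the preceding results to the margin of a random contingency table. For $\theta>0$, call a point $x\in\{\pm1\}^n$ \emph{$\theta$-far} from the sample if $|\ip x{X_j}|\leq\theta n$ for all $j$. When $\theta$ is small, such a point disagrees with every observation in about half of its coordinates.

\begin{thm}\label{thm:mle}
Let $\Delta$ be dense. Let $X_1,\dots,X_N$ be independent and uniform on $\{\pm1\}^n$, and suppose that $N/w^\circ(\one)^2\to\alpha\in(0,\infty)$. For $\Delta=\Delta_{n,k}$ this means $N=(\alpha+o(1))D/(E_k^2n)$. The following hold with high probability.
\begin{enumerate}
\item[(a)] If $\alpha>1$, then the MLE exists. Moreover, some distribution $\mu$ supported on the $o(1)$-far points satisfies $|\E_\mu\chi-\bar y|=o(|\bar y|)$.
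\item[(b)] If $\alpha<1$ and $\Delta=\Delta_{n,k}$, then there is $\delta=\delta(k,\alpha)>0$ such that every distribution $\mu$ supported on the $\delta$-far points satisfies $|\E_\mu\chi-\bar y|\geq\delta|\bar y|$.
\end{enumerate}
\end{thm}

Throughout the section $N=\Theta(D/n)$. The variable $|\bar y|^2$ has mean $D/N=\Theta(n)$ and variance at most $2D/N^2$, so it is $(1+o(1))D/N$ with high probability.

We replace the observations by Gaussian vectors one at a time, as in Lindeberg's method \cite{ChL}. Both parts of the proof use the following perturbation of a probability measure $\mu$ on $\{\pm1\}^n$. For a function $h$ with $\E_\mu h=0$, let $h_0$ equal $h$ where $|h|\leq1/\log n$ and equal zero elsewhere. Put
\[
\mu^h=(1+h_0-\E_\mu h_0)\,\mu .
\]
This is a probability measure with $\mu^h\leq2\mu$, and its relative entropy satisfies
\begin{equation}\label{eq:tilt}
\KL(\mu^h\,\|\,\mu)\leq(\tfrac12+o(1))\,\E_\mu h^2 .
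\end{equation}

Let $\epsilon=n^{1+1/50}/\sqrt D$, and let $\mu_0$ be the uniform distribution on $\{\pm1\}^n$. For a function $\pi\geq0$ on $\{\pm1\}^n$ define
\[
\Phi_\pi(y)=\min_\mu\Big(\KL(\mu\,\|\,\mu_0)+\E_\mu\pi+\frac{|y-\E_\mu\chi|^2}{2\epsilon}\Big).
\]
For $X\in\{\pm1\}^n$, let $\pi_X(x)=n^{k+2}$ if $|\ip xX|>\sqrt n\log n$, and let $\pi_X(x)=0$ otherwise.

\begin{lemma}\label{lem:swap}
Fix $\eta>0$ and $1\leq\kappa\leq2$, and let $X$ be uniform. Up to a negligible error that is uniform in $y$ and $\pi$,
\[
\E\,\Phi_{\pi+\pi_X}\big(y+\kappa\chi(X)/N\big)\leq\E\,\Phi_\pi\big(y+(1+\eta)\kappa g/N\big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the minimizer for $\Phi_\pi(y)$, and put $p=\E_\mu\chi$ and $a=(y-p)/\epsilon$. By the optimality condition, $\mu$ is proportional to $e^{f_a-\pi}$. It follows that the objective function of $\Phi_\pi(y+v)$ at any $\mu'$ equals
\begin{equation}\label{eq:bregman}
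\Phi_\pi(y)+\ip av+\KL(\mu'\,\|\,\mu)+\frac{|v-(\E_{\mu'}\chi-p)|^2}{2\epsilon}.
\end{equation}
Let $\Sigma$ be the covariance matrix of $\chi$ under $\mu$, and define
\[
\Theta=(\Sigma+\epsilon I)^{-1},\qquad b=\Theta v,\qquad h(x)=\ip b{\chi(x)-p}.
\]
Both increments $v$ in the lemma have mean zero and covariance $s^2I$, with $s=\kappa/N$ and $s=(1+\eta)\kappa/N$ respectively. In both cases, for every $x$,
\begin{equation}\label{eq:small}
\E\,h(x)^2\leq4s^2D/\epsilon^2=O(n^{-1/25}),\qquad
\E\big[\E_\mu h^2+\epsilon|b|^2\big]=\E\ip bv=s^2\tr\Theta .
\end{equation}

Let $v$ be the Gaussian increment. The last term of \eqref{eq:bregman} is at least $\ip bv-\E_{\mu'}h-\epsilon|b|^2/2$, and $\KL(\mu'\|\mu)-\E_{\mu'}h\geq-\log\E_\mu e^h$. Each $h(x)$ is a centered Gaussian of variance $o(1)$. Therefore
\[
\E\log\E_\mu e^h\leq\E\,\E_\mu(e^h-1)\leq(\tfrac12+o(1))\,\E\,\E_\mu h^2 .
\]
By \eqref{eq:small}, the right side of the lemma is at least
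\[
\Phi_\pi(y)+(\tfrac12-o(1))(1+\eta)^2(\kappa/N)^2\tr\Theta .
\]

Now let $v=\kappa\chi(X)/N$, and take $\mu'=\mu^h$. For each $x$, the value $h(x)$ is a polynomial of degree at most $k$ in $X$, and it is bounded by a power of $n$. By \eqref{eq:hyper} and \eqref{eq:small}, the probability that $h_0(x)\neq h(x)$ is negligible. So $\E_{\mu'}\chi-p$ differs from $\Sigma b=v-\epsilon b$ by a vector of negligible second moment. The expected value of $\E_{\mu'}\pi_X\leq2\E_\mu\pi_X$ is also negligible. By \eqref{eq:tilt}, \eqref{eq:bregman} and \eqref{eq:small}, the left side of the lemma is at most
\[
\Phi_\pi(y)+(\tfrac12+o(1))(\kappa/N)^2\tr\Theta
\]
plus a negligible error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mle}(a)]
Choose $0<\eta<1$ with $(1+\eta)^6<\alpha$. Let $\kappa\in\{1,1+\eta\}$ and $t=(1+\eta)\kappa N^{-1/2}\one$. For large $n$ we have $w^\circ((1+\eta)t)\leq1$, so $t\in\cA$ by Theorem~\ref{thm:approx}(b). Let $\pi=\sum_j\pi_{X_j}$. Applying Lemma~\ref{lem:swap} $N$ times gives
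\[
\E\,\Phi_\pi(\kappa\bar y)\leq\E\,\Phi_0(t\circ g)+o(1)\leq n\log2+\frac{n^2\log n}{2\epsilon\sqrt D}+o(1)=O(n).
\]
In particular $\E\dist(\kappa\bar y,P)^2=O(\epsilon n)=O(n^{2-k/2+1/50})$.

Take $\kappa=1+\eta$. Proposition~\ref{prop:round} gives $\|\kappa\bar y\|_P\leq1+\eta/2$ with high probability. Then $\|\bar y\|_P<1$ and the MLE exists.

Take $\kappa=1$. With high probability $\Phi_\pi(\bar y)\leq n\log n$. The minimizer $\mu$ then satisfies $|\E_\mu\chi-\bar y|^2\leq2\epsilon n\log n=o(n)$. It puts mass at most $n^{-k-1}\log n$ outside the $(n^{-1/2}\log n)$-far points. Conditioning on those points changes $\E_\mu\chi$ by $o(1)$.
\end{proof}

For part (b) we use $\bar y$ itself as a separating functional. This is the Hebb rule for higher-order associative memories \cite{New}.

\begin{proof}[Proof of Theorem~\ref{thm:mle}(b)]
Let $K(x,X)=\ip{\chi(x)}{\chi(X)}$ and $Q(x,X)=\ip xX$. Since $K$ is a sum of elementary symmetric polynomials in the signs $x_iX_i$, Newton's identities give $|K|=O((|Q|+\sqrt n)^k)$. Write $K=W+W'$, where $W$ is the restriction of $K$ to $|Q|\leq\sqrt n\log n$. Then $|W|=\tO(\sqrt D)$.

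We first bound the contribution of $W'$. Let $Q'$ be the restriction of $Q$ to $|Q|>\sqrt n\log n$. By Hoeffding's inequality, $\E\exp(Q'^2/(4n))-1$ is negligible for each $x$. So $\Prob(\sum_jQ'(x,X_j)^2>4n^2)\leq2e^{-n}$. By a union bound, with high probability every $\delta$-far point $x$ satisfies
\begin{equation}\label{eq:large}
\sum_j|W'(x,X_j)|=O\big((\delta n)^{k-2}n^2\big)=O(\delta D),
\end{equation}
where the implied constant depends only on $k$.

For $W$, let $\beta=(n/D)\log n$ and consider $\log\sum_xe^{\beta u(x)}$ for a function $u$. Let $\mu$ be proportional to $e^{\beta u}$, and let $\Sigma$ be the covariance matrix of $\chi$ under $\mu$. Adding a function $v$ to $u$ increases the logarithm by
\[
\beta\,\E_\mu v+\log\E_\mu e^h,\qquad\text{where }h=\beta(v-\E_\mu v).
\]
We compare two choices of $v$, ignoring negligible errors. If $v=W(\cdot,X)$, then $h=o(1)$ uniformly, and $W$ has the same mean and covariance as $K$. The expected increase is at most $(\frac12+o(1))\beta^2\tr\Sigma$. If $v=(1+\eta)\ip g{\chi(\cdot)}$ with $\eta>0$ fixed, then each $h(x)$ is Gaussian with variance $\tO(1/n)$. We have $\log\E_\mu e^h\geq\E_{\mu^h}h-\KL(\mu^h\|\mu)$ and $\E_{\mu^h}h=\E_\mu h_0^2$. So by \eqref{eq:tilt} the expected increase is at least $(\frac12-o(1))(1+\eta)^2\beta^2\tr\Sigma$. Replacing the $N$ summands in turn and using Example~\ref{ex:skeleton}, we obtain
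\[
\E\max_x\sum_jW(x,X_j)\leq(1+\eta)\sqrt N\,w(\one)+\frac{n\log2+o(1)}\beta=\big((1+\eta)\sqrt\alpha+o(1)\big)D .
\]
By the bounded differences inequality, the maximum has standard deviation $\tO(\sqrt{ND})=o(D)$.

Combine this with \eqref{eq:large} and with $|\bar y|^2=(1+o(1))D/N$. With high probability, every $\delta$-far point $x$ satisfies
\[
\ip{\bar y}{\chi(x)}\leq\big((1+\eta)\sqrt\alpha+O(\delta)+o(1)\big)|\bar y|^2 .
\]
For small $\eta$ and $\delta$ the right side is at most $(1-\delta)|\bar y|^2$. Average over $\mu$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{rmk}
Adding observations cannot destroy the MLE, so the existence statement in part (a) holds for all larger samples. Part (b) does not say that the MLE fails to exist when $\alpha<1$, since points close to the observations may help to reproduce the marginals. We leave the exact threshold for the MLE open.
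\end{rmk}

\section{The Volume and Degree of Binary Hierarchical Models}

In this section we compute the volume of $P$ for all balanced complexes. We write $I(\Delta)$ for the toric ideal of the model, and $\bar k=\frac1D\sum_F\#F$ for the average size of a nonempty face.

\begin{thm}\label{thm:volume}
If $\Delta$ is balanced, then
\[
\vol(P)^{1/D}=(1+o(1))\frac{\sqrt{2\pi e}\;w_*}D
\qquad\text{and}\qquad
(\deg I(\Delta))^{1/D}=(1+o(1))\,2^{-\bar k}\sqrt{2\pi/e}\;w_* .
\]
For $\Delta=\Delta_{n,k}$ with $k\geq3$, these equal $(1+o(1))E_k\sqrt{2\pi en/D}$ and $(1+o(1))2^{-k}E_k\sqrt{2\pi nD/e}$.
\end{thm}

Let $B$ be the Euclidean unit ball in $\R^D$, so that $\vol(B)^{1/D}=(1+o(1))\sqrt{2\pi e/D}$. The next lemma shows that the error in Theorem~\ref{thm:approx}(a) costs little volume. Its proof combines standard arguments of Littlewood and of Rogers and Shephard.

\begin{lemma}\label{lem:thicken}
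Let $\Delta$ be balanced. For every $\eta>0$ there is $\delta>0$ such that $\vol(P+\delta\sqrt nB)\leq(1+\eta)^D\vol(P)$ for large $n$.
\end{lemma}

\begin{proof}
We first show that $\tau[-1,1]^D\subset C(P-P)$ for a constant $C=C(k,c)$. Fix $a\in\R^D$ and $U\subset[n]$. The part of $f_a$ that is linear in the variables of $U$ is $\sum_{i\in U}x_if_i$, where $f_i=\sum_{F\cap U=\{i\}}a_Fx_{F\setminus i}$. Multiply the variables of $U$ by $s\in[-1,1]$ and apply Bernstein's inequality to the resulting polynomial in $s$. Choosing the signs $x_i$ for $i\in U$ optimally, we get $\sum_{i\in U}|f_i(x)|\leq k\max|f_a|$ for all $x$. Each $f_i$ has at most $1/(c\tau^2)$ terms, so \eqref{eq:hyper} gives
\[
\|f_i\|_1\geq e^{-k}\sqrt c\,\tau\sum_{F\cap U=\{i\}}|a_F| .
\]
A uniformly random $U$ meets a given face in exactly one vertex with probability at least $2^{-k}$. Hence
\[
\tau\sum_F|a_F|\leq C\max|f_a|\leq C(\max f_a-\min f_a),
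\]
which is the required inequality between support functions.

Round each point of $\delta\sqrt nB$ toward zero to the lattice $\sqrt\delta\,\tau\mathbb Z^D$. The lattice points that occur correspond to integer vectors $z$ with $|z|^2\leq\delta D$. Their number is at most $\psi(\delta)^D$, where
\[
\psi(\delta)=e^{\sqrt\delta}\sum_{j\in\mathbb Z}e^{-j^2/\sqrt\delta}\longrightarrow1\qquad\text{as }\delta\to0 .
\]
Put $u^2=C\sqrt\delta$. Then $P+\delta\sqrt nB$ is covered by $\psi(\delta)^D$ translates of $P+u^2(P-P)$, and this set is contained in $(1+u^2)(P-u^2P)$.

For every $y\in P-u^2P$, the intersection of $(1+u)P$ with $y+(u^2+u)P$ contains a translate of $uP$. Integrating its volume over $y$ gives
\[
\vol(P-u^2P)\,u^D\vol(P)\leq(1+u)^D(u^2+u)^D\vol(P)^2 .
\]
So $\vol(P-u^2P)\leq(1+u)^{2D}\vol(P)$, and it remains to take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
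If $\sigma>0$ and $\prod_F\sigma_F=1$, then $\sigma\circ P$ has the same volume as $P$. Urysohn's inequality gives $\vol(P)^{1/D}\leq\vol(B)^{1/D}w(\sigma)/\E|g|$. This is the upper bound.

For the lower bound, let $t>0$ maximize $\prod_Ft_F$ subject to $w^\circ(t)\leq1$. Let $\gamma$ be the geometric mean of its entries, and put $\sigma_F=1/t_F$. By optimality, $\ip\sigma{t'}\leq D$ whenever $w^\circ(t')\leq1$. Thus $w(\sigma)=D$ and $w_*\leq\gamma D$. By \eqref{eq:wupper} we also have $|t|^2\leq w(t)\leq2\sqrt n\,|t|$, so $|t|^2\leq4n$. Fix a large $L$, and let $t'_F=\min(t_F,L\tau)$. Then
\[
\sum_F\log\frac{t_F}{t'_F}\leq\sum_F\frac{t_F^2}{L^2\tau^2}\leq\frac{4D}{L^2}.
\]
Fix $\eta>0$ and take $\delta$ from Lemma~\ref{lem:thicken}. By Theorem~\ref{thm:approx}(a), the point $t'\circ g$ lies in $P+\delta\sqrt nB$ with high probability. Among sets of a given Gaussian measure, the centered ball has the least volume. So a set of Gaussian measure at least $1/2$ has volume at least $(\sqrt{2\pi e}-o(1))^D$, and
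\[
(1+\eta)\vol(P)^{1/D}\geq\vol(P+\delta\sqrt nB)^{1/D}\geq(\sqrt{2\pi e}-o(1))\,e^{-4/L^2}\,w_*/D .
\]
Now let $\eta\to0$ and $L\to\infty$.

The degree of $I(\Delta)$ is $D!$ times the volume of the correlation polytope of $\Delta$, whose vertices generate $\mathbb Z^D$. The generalized covariance map of \cite{CCHM} sends that polytope onto $\Gcut(\Delta)$. It is triangular with diagonal entries $(-2)^{\#F-1}$. Therefore $\deg I(\Delta)=D!\,2^{-\bar kD}\vol(P)$, and Stirling's formula gives the second claim. The last claim follows from Example~\ref{ex:skeleton}.
\end{proof}

\begin{rmk}
The exponent $2$ in the definition of a balanced complex cannot be attained. For $\Delta_{n,2}$ the polytope $P$ is contained in the set of correlation matrices of order $n+1$. The volume of that set \cite{ADD} gives $\vol(P)^{1/D}\leq(e^{-1/4}+o(1))\sqrt{2\pi e/n}$. The formula of Theorem~\ref{thm:volume} would have the larger constant $\sqrt2E_2$ in place of $e^{-1/4}$.
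\end{rmk}

We close with a consequence for spin glasses. For $k\geq3$, the cheapest way to lower the ground state energy by a constant factor is, to leading order, to shrink all the couplings by that factor.

\begin{cor}
Fix $k\geq3$ and $0<\theta<1$, and let $D=\binom nk$. Then
\[
\lim_{n\to\infty}\frac1D\log\Prob\Big(\max_x\sum_{\#F=k}g_Fx_F\leq\theta E_k\sqrt{nD}\Big)=\log\theta+\frac{1-\theta^2}2 .
\]
\end{cor}

\begin{proof}
The proof of the volume formula does not use that $\Delta$ is closed under taking subsets. So it applies to the polytope $P$ of the family of all $k$-element sets. For this family $w_*=w(\one)=(E_k+o(1))\sqrt{nD}$ by symmetry. The event in the statement is that $g$ lies in $K=\theta E_k\sqrt{nD}\,P^\circ$.

By switching, $P$ has its centroid at the origin. The Blaschke--Santal\'o inequality $\vol(P)\vol(P^\circ)\leq\vol(B)^2$ then shows that $K$ has at most the volume of a ball of radius $(\theta+o(1))\sqrt D$. Hence $\Prob(g\in K)\leq\Prob(|g|\leq(\theta+o(1))\sqrt D)$.

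Conversely, with high probability the direction $g/|g|$ satisfies $\max_x\ip{g/|g|}{\chi(x)}\leq(E_k+o(1))\sqrt n$, and this direction is independent of $|g|$. Hence $\Prob(g\in K)\geq\frac12\Prob(|g|\leq(\theta-o(1))\sqrt D)$. Cram\'er's theorem for $|g|^2$ gives the stated rate for both bounds.
\end{proof}

\end{document}
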